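\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{euscript}

\newtheorem{THM}{Theorem}[section]
\newtheorem{LMA}[THM]{Lemma}
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{CORO}[THM]{Corollary}
\numberwithin{equation}{section}

\newcommand{\drop}{\smallsetminus}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\zero}{\boldsymbol{0}}
\newcommand{\M}{\EuScript{M}}
\newcommand{\W}{\EuScript{W}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}

\begin{document}

\title[Matroid inequalities]{Matroid inequalities with and without
the half--plane property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Choe and Wagner extended theorems of Stanley and Godsil by showing that
certain polynomials counting the bases of a matroid have only real zeros
when the matroid has the half--plane property. We prove the converse, as
one case of an equivalence for sectors of any angle up to $\pi$. Then we
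drop the hypothesis and show that every matroid satisfies the Rayleigh
inequality, which is the first case of Stanley's inequality, up to a factor
of $(3+2\sqrt2)/4<1.458$. The best factor known before was $2$, and no
factor below $4/3$ is possible. The same method shows that the correlation
constant of a field depends on the field.
\end{abstract}

\maketitle

\section{Introduction.}

The inequalities studied here go back to a 1981 paper of Stanley \cite{St}.
Let $\M$ be a matroid of rank $r$ on a set $E$, with positive weights
$\y=\{y_e:\ e\in E\}$. Fix an ordered partition
$\pi=(S,T,C_1,\ldots,C_k)$ of $E$ and nonnegative integers
$c_1,\ldots,c_k$, and put $n:=|S|$. Let $M_j(\pi,\y)$ be the sum of
$\y^B:=\prod_{e\in B}y_e$ over the bases $B$ which have $j$ elements in $S$
and $c_i$ elements in each $C_i$. When $k=0$ we write $M_j(S,\y)$.
For regular matroids and unit weights, Stanley's theorem is that
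\begin{equation}\label{stanley}
\frac{M_j(\pi,\y)^2}{\binom{n}{j}^2}\ \geq\ \lambda\cdot
\frac{M_{j-1}(\pi,\y)}{\binom{n}{j-1}}\cdot
\frac{M_{j+1}(\pi,\y)}{\binom{n}{j+1}}
\end{equation}
holds with $\lambda=1$ for $1\leq j\leq n-1$. Godsil \cite{Go} showed that
the generating polynomial of these numbers has only real zeros, which is
stronger.

A matroid has the \emph{half--plane property} when its basis--generating
polynomial $M(\z):=\sum_B\z^B$ does not vanish as long as every $z_e$ has
positive real part. Regular matroids have this property \cite{COSW}, so the
following result, which is the main theorem of \cite{W1}, contains the two
just mentioned.

\begin{THM}[Choe and Wagner \cite{CW,W1}]\label{cw}
If $\M$ has the half--plane property then all zeros of
$\sum_j M_j(\pi,\y)x^j$ are real, unless this polynomial vanishes identically.
\end{THM}

For arbitrary matroids the theory of Lorentzian, or completely
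log--concave, polynomials \cite{AOV,BH} has since provided a substitute;
see also Yan \cite{Ya}.

\begin{THM}[\cite{BH,Ya}]\label{sy}
Let $d:=r-(c_1+\cdots+c_k)$. For every matroid, the sequence
$M_j(\pi,\y)/\binom{d}{j}$, $0\leq j\leq d$, is logarithmically concave and
has no internal zeros.
\end{THM}

\noindent
Applied to $\M$ and its dual, this gives (\ref{stanley}) in every rank with
$\lambda=m/(m+1)$, where $m:=\max(j,n-j)$. Thus $\lambda=1/2$ for $n=2$ and
$\lambda=2/3$ for $n=3$. These are the constants of the condition
$\sqrt{\mathrm{BLC}}$, which is proved in \cite{W1} for rank three.

We take up two questions that remain. The first is whether the hypothesis
of Theorem \ref{cw} can be weakened. For $0<\theta\leq\pi$, say that $\M$
has the \emph{$\theta$--sector property} if $M(\z)\neq0$ whenever every
$z_e$ is nonzero and $|\arg z_e|<\theta/2$. This is the sector--stability
of \cite{AASV}, and for $\theta=\pi$ it is the half--plane property.

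\begin{THM}\label{sector}
For a matroid $\M$ and $0<\theta\leq\pi$ the following are equivalent:\\
\textup{(a)} $\M$ has the $\theta$--sector property;\\
\textup{(b)} for all $S\subseteq E$ and all positive weights $\y$, the
polynomial $\sum_j M_j(S,\y)x^j$ has no zero $x\neq0$ with
$|\arg x|<\theta$.\\
In particular, the conclusion of Theorem \ref{cw} holds for all partitions
and weights if and only if $\M$ has the half--plane property.
\end{THM}

\noindent
The closest earlier criterion that we know is Proposition 5.2 of
\cite{COSW}. It has $\theta=\pi$, and it requires real zeros after every
substitution $z_e=a_ex+b_e$ with $a_e,b_e\geq0$. Condition (b) involves
only substitutions with $a_eb_e=0$.

The second question is how much of the conclusion survives with no
hypothesis. For distinct $e,f\in E$ write
$$M(\y)=M^{ef}+y_eM_e^f+y_fM_f^e+y_ey_fM_{ef},$$
in which the four coefficients do not involve $y_e$ or $y_f$. For $k=0$ and
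$S=\{e,f\}$, inequality (\ref{stanley}) holds for all $y_e,y_f>0$ exactly
when $M_e^fM_f^e\geq\lambda M_{ef}M^{ef}$. With $\lambda=1$ this is the
\emph{Rayleigh inequality}, which can fail \cite{SW}. The supremum of
$M_{ef}M^{ef}/(M_e^fM_f^e)$ over a class of weighted matroids is the
\emph{correlation constant} of the class. Huh, Schr\"oter, and Wang
\cite{HSW} bounded this ratio by $2(1-1/r)$, and placed the correlation
constant of all matroids between $8/7$ and $2$. A construction of Divoux
and Wang, reported in \cite{LL}, raises the lower bound to $4/3$. Leake and
Li \cite{LL} have improved the factor $2$ for random forests of a graph,
but to our knowledge it has not been improved for matroids in general.

\begin{THM}\label{main}
Let $\sigma:=2\sqrt2-2$, so that $\sigma^2=0.686\ldots$ and
$\sigma^{-2}=(3+2\sqrt2)/4=1.457\ldots$. Every matroid with positive
weights has the following properties.\\
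\textup{(a)} For distinct $e,f\in E$,
$$M_{ef}M^{ef}\ \leq\ \frac{3+2\sqrt2}{4}\,M_e^fM_f^e.$$
\textup{(b)} If $k=0$ and $n\in\{2,3\}$ then \textup{(\ref{stanley})} holds
with $\lambda=\sigma^2$.\\
\textup{(c)} If $|S|=2$ then every zero $x\neq0$ of $\sum_jM_j(S,\y)x^j$
satisfies $|\arg(-x)|\leq\arccos\sigma<34.1^\circ$.
\end{THM}

\noindent
Part (a) improves the bound of \cite{HSW} in every rank $r\geq4$; in smaller
rank the Rayleigh inequality itself holds \cite{W2}.

The correlation constant of a field is that of the matroids representable
over it. Huh, Schr\"oter, and Wang asked whether it depends on the field.
It does.

\begin{THM}\label{fields}
The correlation constant of $GF(q)$ is at most
$$\left(\frac{q}{1+(q-1)\sigma}\right)^2.$$
For $q=2,3,4$ this is less than $1.197$, $1.276$, $1.318$, respectively,
whereas the correlation constant of every infinite field is at least $4/3$.
\end{THM}

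\section{Matroids and Lorentzian Polynomials.}

We identify a matroid with its set of bases, and write $\y>\zero$ when all
the weights are positive. For disjoint $I,J\subseteq E$, let $\M_I^J$
consist of the sets $B\drop I$ for which $B\in\M$ contains $I$ and avoids
$J$. This family is either empty or a minor of $\M$. Its generating
polynomial is denoted $M_I^J$, in agreement with the notation above. The
dual matroid $\M^*$ satisfies
\begin{equation}\label{dual}
M^*(\z)=\z^EM(\one/\z)\quad\text{and}\quad
M^*_j(S,\y)=\y^EM_{|S|-j}(S,\one/\y).
\end{equation}

If $\{e,f\}$ is independent then one can \emph{add a point $p$ freely to the
line $ef$}. This is the principal extension of Section 7.2 of \cite{Ox}. It
does not change the rank, and a subset of $E$ spans $p$ if and only if it
spans both $e$ and $f$.

Lorentzian polynomials are certain homogeneous polynomials with nonnegative
coefficients, the zero polynomial included. We use only the following facts
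about them.

\begin{PROP}[Br\"and\'en and Huh \cite{BH}]\label{lor}
\ \\
\textup{(a)} The basis--generating polynomial of a matroid is Lorentzian.\\
\textup{(b)} Products and partial derivatives of Lorentzian polynomials are
Lorentzian. So is the result of replacing the variables of a Lorentzian
polynomial by linear forms with nonnegative coefficients.\\
\textup{(c)} If $Ax^2+Bxw+Cw^2$ is Lorentzian then $B^2\geq4AC$.
\end{PROP}

\section{The Sector Property.}

Fix $0<\theta\leq\pi$, and let $\Sigma$ be the convex set of nonzero complex
numbers $z$ with $0\leq\arg z<\theta$. For a polynomial $P$ in variables
indexed by $E$, let $P(S,\y;x)$ be the result of substituting $xy_e$ for the
variables with $e\in S$ and $y_e$ for the others. Thus
$M(S,\y;x)=\sum_jM_j(S,\y)x^j$.

The next proposition locates the zeros of $P$ by looking only at products of
boundary rays. Tests on a distinguished boundary are familiar for polydiscs
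\cite{DMS}. Homogeneity is not needed here.

\begin{PROP}\label{rays}
Let $P$ be a nonzero polynomial with nonnegative coefficients, of degree at
most one in each variable. Suppose that $P(S,\y;x)\neq0$ for all
$S\subseteq E$, $\y>\zero$, and $x\in\Sigma$. Then $P$ has no zero in
$\Sigma^E$.
\end{PROP}

\begin{proof}
We use induction on $|E|$, the case $E=\varnothing$ being trivial. Choose
$g\in E$, let $D:=E\drop\{g\}$, and write $P=P^g+z_gP_g$.

Each of $P^g$ and $P_g$ either is zero or satisfies the hypothesis. To see
this, fix $S\subseteq D$ and positive weights on $D$. The polynomial
$P(S,\y;x)$ has real coefficients, so it has no zero in the open sector
$|\arg x|<\theta$. It tends to $P^g(S,\y;x)$ as $y_g\to0$, and after
division by $y_g$ it tends to $P_g(S,\y;x)$ as $y_g\to\infty$. If $P^g$,
respectively $P_g$, is nonzero then the limit is positive at $x=1$, and by
Hurwitz's Theorem it has no zero in that sector.

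If one of $P^g$ and $P_g$ is zero then induction finishes the proof.
Otherwise, by induction, neither vanishes on the convex set $\Sigma^D$. Let
$$u(\z):=\arg\frac{P^g(\z)}{P_g(\z)}$$
be the continuous branch on $\Sigma^D$ which is zero at positive real
points. In each variable separately, $u$ is harmonic on the interior of
$\Sigma$. It is also bounded. Indeed, we can move from $\one$ to $\z$ along
$|D|$ line segments, changing one coordinate at a time. During each step
$P^g$ and $P_g$ travel along line segments which miss the origin, so that
$u$ changes by less than $2\pi$.

Fix $0<\phi<\theta$. We claim that if $0\leq\arg z_e\leq\phi$ for all
$e\in D$ then
\begin{equation}\label{phase}
\phi-\pi<u(\z)<\pi.
\end{equation}
First suppose that every $\arg z_e$ is $0$ or $\phi$, and let $S$ be the set
on which it is $\phi$. For $0\leq t\leq\phi$, let $\z(t)$ have coordinates
$|z_e|\exp(it)$ on $S$ and $z_e$ on $D\drop S$. By hypothesis,
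$P^g(\z(t))+z_gP_g(\z(t))\neq0$ for every nonzero $z_g$ of argument $0$ or
$t$. Hence neither $u(\z(t))$ nor $u(\z(t))-t$ is ever an odd multiple of
$\pi$. Both are continuous and vanish at $t=0$, so both remain in
$(-\pi,\pi)$. At $t=\phi$ this gives (\ref{phase}).

For the general case of the claim, use induction on the number of
coordinates with $0<\arg z_e<\phi$. Regard $u$ as a function of one such
coordinate. It is bounded and harmonic in the open sector, continuous up to
the two bounding rays, and satisfies (\ref{phase}) on these rays. For
bounded harmonic functions the maximum principle allows finitely many
exceptional boundary points, here $0$ and $\infty$ (Lindel\"of's principle;
see Chapter I of \cite{GM}). So $\phi-\pi\leq u\leq\pi$ in the sector.
Equality at an interior point would make $u$ constant, contrary to the
strict inequalities on the rays. This proves the claim.

If also $0\leq\arg z_g\leq\phi$, then (\ref{phase}) gives
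$|u(\z)-\arg z_g|<\pi$. Therefore $P^g/(z_gP_g)\neq-1$, that is, $P\neq0$.
Every point of $\Sigma^E$ is covered by some $\phi<\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sector}.]
A finite subset of $\Sigma$ can be rotated into the open sector
$|\arg z|<\theta/2$, and conversely. Since $M$ is homogeneous, (a) says that
$M$ has no zero in $\Sigma^E$. Since $M(S,\y;x)$ has real coefficients, (b)
says that $M$ satisfies the hypothesis of Proposition \ref{rays}. So (a)
implies (b) at once, and the proposition gives the converse. For the last
assertion take $\theta=\pi$. Then (b) is the case $k=0$ of the conclusion
of Theorem \ref{cw}, the sets $S=\varnothing$ and $S=E$ being trivial.
\end{proof}

In \cite{CW,W1} a matroid is said to satisfy RZ$[m]$ when $M(S,\y;x)$ has
only real zeros for all $\y>\zero$ and $|S|\leq m$. We can describe each
level of this hierarchy in the same way.

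\begin{CORO}
A matroid satisfies $\mathrm{RZ}[m]$ if and only if $M(\z)\neq0$ whenever at
most $m$ of the $z_e$ lie in the open upper half--plane and the others are
positive reals.
\end{CORO}

\begin{proof}
The stated condition excludes zeros of $M(S,\y;x)$ from the upper
half--plane when $|S|\leq m$, and so implies RZ$[m]$. Conversely, assume
RZ$[m]$, give positive values to the variables outside a set of size at most
$m$, and apply Proposition \ref{rays} with $\theta=\pi$ to the polynomial in
the remaining variables.
\end{proof}

In rank three Theorem \ref{sector} determines exactly how badly the
half--plane property can fail.

\begin{CORO}
Every matroid of rank three or corank three has the $(5\pi/6)$--sector
property. No larger angle is possible.
\end{CORO}

\begin{proof}
By (\ref{dual}) we may assume that the rank is three. Suppose that
$M(S,\y;x)$ has a nonreal zero of argument $\psi$, and put $t:=-2\cos\psi$,
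so that $|t|<2$. Rescale $x$ and the polynomial by positive constants, and
reverse the coefficients if necessary, to bring it to the form
$$(1+tx+x^2)(1+bx)=1+(t+b)x+(1+tb)x^2+bx^3$$
with $0\leq b\leq1$. These operations preserve the conclusion of Theorem
\ref{sy} with $d=3$. There are no internal zeros, so $t+b>0$ and hence
$t>-1$. Also $(t+b)^2\geq3(1+tb)$, that is, $t^2-tb+b^2\geq3$. By convexity
in $b$, either $t^2\geq3$ or $t^2-t+1\geq3$. The latter is impossible for
$-1<t<2$. Thus $t\geq\sqrt3$ and $|\psi|\geq5\pi/6$, and Theorem
\ref{sector} applies.

If $S$ is a line of the Fano matroid then $M(S,\one;x)=4+12x+12x^2$, whose
zeros have arguments $\pm5\pi/6$.
\end{proof}

\section{Pairing a Matroid with its Dual.}

The bound $2(1-1/r)$ is optimal for Lorentzian polynomials of degree $r$
\cite{BH}, so to improve it we must use something special about matroids.
We pair $\M$ with $\M^*$ in a way that squares the coefficients, and use the
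fact that these are all $0$ or $1$. Multiplying by the polynomial of a dual
matroid and extracting a coefficient is a known way of counting common bases
\cite{AOV}, and products of Lorentzian polynomials have been used for related
inequalities in \cite{Ca,CCLW,Sc}. Adding many free points is a device of
Stanley \cite{St}. The step particular to our argument is to extend both
$\M$ and $\M^*$ along the line $ef$ before pairing them.

Fix distinct $e,f\in E$ and $\y>\zero$, and put $T:=E\drop\{e,f\}$. The
inequality in Theorem \ref{main}(a) is trivial unless
$$s:=\sqrt{M_{ef}M^{ef}}$$
is positive, and we assume this until its proof is complete. Then $\{e,f\}$
is independent in both $\M$ and $\M^*$. Let $\W:=\M_e^f\cup\M_f^e$, and let
$a$, $b$, $c$ be the sums of $\y^X$ over
$$\M_f^e\drop\M_e^f,\qquad \M_e^f\drop\M_f^e,\qquad \M_e^f\cap\M_f^e,$$
respectively. Thus $M_f^e=a+c$ and $M_e^f=b+c$.

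\begin{LMA}\label{pair}
Let $\kappa\geq0$ and $\ell:\W\to[0,\infty)$. Suppose that the polynomials
\begin{align*}
F&:=\sum_{X\in\M^{ef}}\z^X+x\sum_{X\in\W}\ell(X)\z^X
+\kappa x^2\sum_{X\in\M_{ef}}\z^X,\\
G&:=\kappa w^2\sum_{X\in\M^{ef}}\z^{T\drop X}
+w\sum_{X\in\W}\ell(X)\z^{T\drop X}+\sum_{X\in\M_{ef}}\z^{T\drop X}
\end{align*}
in $x$, $w$, and $\{z_g:\ g\in T\}$ are both Lorentzian. Then
$$\sum_{X\in\W}\ell(X)^2\y^X\ \geq\ 2\kappa s.$$
\end{LMA}

\begin{proof}
Replace each $z_g$ by $y_gz_g$ in $F$, multiply by $G$, differentiate once
with respect to every $z_g$, and set $\z=\zero$. By Proposition
\ref{lor}(b) the result is Lorentzian. It is the coefficient of $\z^T$ in
the product. Now $\z^X\z^{T\drop X'}=\z^T$ only if $X=X'$, and the members
of $\M^{ef}$, $\W$, $\M_{ef}$ have the different sizes $r$, $r-1$, $r-2$.
So this coefficient is
$$\kappa M^{ef}w^2+\Big(\sum_{X\in\W}\ell(X)^2\y^X\Big)xw+\kappa M_{ef}x^2,$$
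and Proposition \ref{lor}(c) gives the inequality.
\end{proof}

\begin{PROP}\label{three}
With the notation above,
$$\frac{a}{a+s}+\frac{b}{b+s}+\frac{c}{s}\ \geq\ 1.$$
\end{PROP}

\begin{proof}
Put $\alpha:=a/(a+s)$, $\beta:=b/(b+s)$, and $\gamma:=1-\alpha-\beta$. We
may assume that $\gamma>0$, since otherwise there is nothing to prove.

Add points $p_1,\ldots,p_N$ freely to the line $ef$ of $\M$, one after
another. Any two elements of $L:=\{e,f,p_1,\ldots,p_N\}$ span this line, and
any three are dependent. So for $X\subseteq T$, the union of $X$ with two
elements of $L$ is a basis exactly when $X\in\M_{ef}$. Also,
$X\cup\{p_i\}$ is a basis exactly when $X$ is independent, has size $r-1$,
and does not span both $e$ and $f$; that is, when $X\in\W$. In the
basis--generating polynomial of the extension, substitute $\alpha x$ for
$z_e$, $\beta x$ for $z_f$, and $\gamma x/N$ for each $z_{p_i}$. The result
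is the polynomial $F$ of Lemma \ref{pair}, with
$$2\kappa=1-\alpha^2-\beta^2-\frac{\gamma^2}{N}\quad\text{and}\quad
\ell(X)=\begin{cases}
1-\alpha & \text{if } X\in\M_f^e\drop\M_e^f,\\
1-\beta & \text{if } X\in\M_e^f\drop\M_f^e,\\
1 & \text{if } X\in\M_e^f\cap\M_f^e.
\end{cases}$$

Next, start again from $\M^*$ and add $N$ points freely to its line $ef$.
The map $X\mapsto T\drop X$ carries $\M^{ef}$, $\M_e^f$, $\M_f^e$,
$\M_{ef}$ onto $(\M^*)_{ef}$, $(\M^*)_f^e$, $(\M^*)_e^f$, $(\M^*)^{ef}$,
respectively. Hence substituting $\beta w$ for $z_e$, $\alpha w$ for $z_f$,
and $\gamma w/N$ for each new variable produces $G$, with the same $\kappa$
and $\ell$.

Both polynomials are Lorentzian by Proposition \ref{lor}. Apply Lemma
\ref{pair} and let $N\to\infty$ to obtain
$$(1-\alpha)^2a+(1-\beta)^2b+c\ \geq\ (1-\alpha^2-\beta^2)s.$$
Since $(1-\alpha)^2a+\alpha^2s=\alpha s$ and
$(1-\beta)^2b+\beta^2s=\beta s$, this says that $\alpha s+\beta s+c\geq s$.
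\end{proof}

The rest is elementary. The parameter $h$ below will be needed in Section 5.

\begin{LMA}\label{elem}
Let $a,b\geq0$ and $0\leq h\leq c$ be real numbers such that
$a/(1+a)+b/(1+b)+h\geq1$. Then
$$\sqrt{(a+c)(b+c)}\ \geq\ c-1+\frac{2}{1+h}.$$
\end{LMA}

\begin{proof}
Let $\tau:=1/(1+h)$, so that $1-h\leq\tau\leq1$. The numbers
$A:=1+a-\tau$, $B:=1+b-\tau$, and $C:=c-1+\tau$ are then nonnegative. The
hypothesis says that $1/(1+a)+1/(1+b)\leq1/\tau$, which rearranges to
$AB\geq\tau^2$. By the Cauchy--Schwarz inequality,
$$\sqrt{(a+c)(b+c)}=\sqrt{(A+C)(B+C)}\geq\sqrt{AB}+C\geq\tau+C,$$
as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}.]
For (a), divide $a$, $b$, $c$ by $s$. Proposition \ref{three} and Lemma
\ref{elem} with $h=c$ then give
$$\frac{\sqrt{M_e^fM_f^e}}{s}\ \geq\ (1+c)+\frac{2}{1+c}-2\ \geq\
2\sqrt2-2=\sigma.$$

For (b) we follow Lemma 4.7 of \cite{CW}. Since $n\leq3$, either $j=1$ or
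$j=n-1$, and by (\ref{dual}) it suffices to treat $j=1$. We may assume that
$M_0(S,\y)=M^S$ is nonzero. Put $R_e:=y_eM_e^{S\drop\{e\}}$ for $e\in S$.
Part (a), applied to the matroid $\M^{S\drop\{e,f\}}$, gives
$$R_eR_f\ \geq\ \sigma^2\,y_ey_f\,M_{ef}^{S\drop\{e,f\}}M^S.$$
Summing over the pairs in $S$, and using $R_e^2+R_f^2\geq2R_eR_f$, we find
that
$$M_1(S,\y)^2\geq\frac{2n}{n-1}\sum_{\{e,f\}\subseteq S}R_eR_f
\geq\frac{2n}{n-1}\,\sigma^2M_0(S,\y)M_2(S,\y).$$
This is (\ref{stanley}) with $j=1$ and $\lambda=\sigma^2$.

For (c), abbreviate $M_j(S,\y)$ to $M_j$. A nonzero real zero of
$M_0+M_1x+M_2x^2$ is negative. A nonreal zero satisfies
$\cos\arg(-x)=M_1/(2\sqrt{M_0M_2})$, which is at least $\sigma$ by (b).
\end{proof}

The bound carries over to independent sets, for which the best general
factor recorded in \cite{LL} is also $2$.

\begin{CORO}
Choose a basis, or an independent set, $I$ of a matroid with probability
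proportional to $\y^I$. Then for distinct $e,f\in E$,
$$\Pr(e,f\in I)\ \leq\ \frac{3+2\sqrt2}{4}\,\Pr(e\in I)\Pr(f\in I).$$
\end{CORO}

\begin{proof}
For bases, let $p_{11},p_{10},p_{01},p_{00}$ be the probabilities of the four
possible intersections with $\{e,f\}$. Theorem \ref{main}(a) says that
$p_{11}p_{00}\leq\sigma^{-2}p_{10}p_{01}$, and so
$$p_{11}=p_{11}(p_{11}+p_{10}+p_{01}+p_{00})
\leq\sigma^{-2}(p_{11}+p_{10})(p_{11}+p_{01}).$$
For independent sets, adjoin $2m$ coloops of weight one to $\M$ and truncate
to rank $m\geq r$. Each independent set $I$ of $\M$ is the intersection with
$E$ of exactly $\binom{2m}{m-|I|}$ bases. This number is asymptotic to
$\binom{2m}{m}$ as $m\to\infty$, so the inequality follows from the one for
bases.
\end{proof}

\section{Finite Fields and Lower Bounds.}

Over a finite field the line $ef$ has only finitely many points, and it is
better to use these in place of free ones. We keep the notation of Section
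4, with $s>0$. Let $\M$ be represented over $GF(q)$ by the columns $v_g$ of
a matrix with $r$ rows. Let $p_0,\ldots,p_q$ be the points of the projective
line through $p_0=v_e$ and $p_1=v_f$. Each $X\in\W$ spans a hyperplane
containing exactly one of these points. Let $W_i$ be the sum of $\y^X$ over
those $X\in\W$ which span $p_i$. Then $W_0=a$, $W_1=b$, and
$W_2+\cdots+W_q=c$.

\begin{PROP}\label{finite}
If $\M$ is represented over $GF(q)$ then
$$\sum_{i=0}^q\frac{W_i}{W_i+s}\ \geq\ 1.$$
\end{PROP}

\begin{proof}
Let $V$ be the row space of the matrix. Then $\M^*$ is represented by the
columns $v_g^*$ of a matrix whose rows are a basis of $V^\perp$. To the
point $p=\mu v_e+\nu v_f$ associate $p^*:=\nu v_e^*-\mu v_f^*$. This is a
bijection between the two projective lines.

We claim that $X\in\W$ spans $p$ if and only if $T\drop X$ spans $p^*$ in
the dual representation. Up to scalars there is a unique nonzero $\xi\in V$
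vanishing on $X$, and a unique nonzero $\eta\in V^\perp$ vanishing on
$T\drop X$. The pairs $(\xi_e,\xi_f)$ and $(\eta_e,\eta_f)$ are nonzero
because $X\in\W$, and orthogonality reduces to
$\xi_e\eta_e+\xi_f\eta_f=0$. Therefore $\mu\xi_e+\nu\xi_f=0$ if and only if
$\nu\eta_e-\mu\eta_f=0$, which is the claim.

Let $\alpha_0,\ldots,\alpha_q$ be nonnegative with sum one. Extend $\M$ by
new elements $p_2,\ldots,p_q$ and $\M^*$ by new elements
$p_2^*,\ldots,p_q^*$. For $0\leq i\leq q$, substitute $\alpha_ix$ for the
variable of $p_i$ and $\alpha_iw$ for that of $p_i^*$. By the claim, the
resulting Lorentzian polynomials are the $F$ and $G$ of Lemma \ref{pair},
with $2\kappa=1-\sum_i\alpha_i^2$ and with $\ell(X)=1-\alpha_i$ when $X$
spans $p_i$. Hence
\begin{equation}\label{alphas}
\sum_i(1-\alpha_i)^2W_i\ \geq\ s\sum_i\alpha_i(1-\alpha_i).
\end{equation}
If the proposition were false then for some $\epsilon>0$ the numbers
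$\alpha_i:=(W_i+\epsilon)/(W_i+\epsilon+s)$ would have sum one. But these
satisfy
$$(1-\alpha_i)^2W_i<(1-\alpha_i)^2(W_i+\epsilon)=s\alpha_i(1-\alpha_i)$$
for every $i$, contradicting (\ref{alphas}).
\end{proof}

There is one situation in which Proposition \ref{three} gives the exact
constant. The lower bound $4/3$ for general matroids is due to Divoux and
Wang. We know their construction only through \cite{LL}, and the example
below may well coincide with it.

\begin{PROP}\label{sharp}
If $\M_f^e\subseteq\M_e^f$ then $M_{ef}M^{ef}\leq\frac43M_e^fM_f^e$. Under
this hypothesis the constant $4/3$ is best possible, even for matroids
representable over a given infinite field.
\end{PROP}

\begin{proof}
We may assume that $s>0$. Here $a=0$, and after division of $b$ and $c$ by
$s$, Proposition \ref{three} says that $c(1+b)\geq1$. Hence
$$\frac{M_e^fM_f^e}{s^2}=c(b+c)\geq1-c+c^2\geq\frac34.$$

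For the example, let $U_1$ and $U_2$ be $(m+1)$--dimensional subspaces of a
$(2m+1)$--dimensional space, meeting in the span of a vector $f$. Choose a
set $T_i$ of $2m$ vectors in $U_i$ such that any $m+1$ members of
$T_i\cup\{f\}$ are independent. Choose $e$ outside every proper subspace
spanned by members of $T_1\cup T_2\cup\{f\}$. A set of $i$ elements of $T_1$
and $j$ elements of $T_2$ is independent exactly when $i,j\leq m+1$ and
$i+j\leq2m+1$. Its union with $\{f\}$ is independent exactly when
$i,j\leq m$. So the four families consist of all sets of the following types
$(i,j)$:
$$\begin{array}{ll}
\M^{ef}: & (m+1,m),\ (m,m+1);\\
\M_f^e: & (m,m);\\
\M_e^f: & (m,m),\ (m+1,m-1),\ (m-1,m+1);\\
\M_{ef}: & (m,m-1),\ (m-1,m).
\end{array}$$
In particular $\M_f^e\subseteq\M_e^f$. With unit weights and
$t:=\binom{2m}{m\pm1}/\binom{2m}{m}=m/(m+1)$,
$$\frac{M_{ef}M^{ef}}{M_e^fM_f^e}=\frac{4t^2}{1+2t^2},$$
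which tends to $4/3$ as $m\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fields}.]
Let $\M$ be represented over $GF(q)$, assume that $s>0$, and divide $a$,
$b$, $c$ and the $W_i$ by $s$. By concavity,
$$\sum_{i=2}^q\frac{W_i}{1+W_i}\ \leq\ h:=\frac{(q-1)c}{q-1+c}\ \leq\ c.$$
Proposition \ref{finite} shows that Lemma \ref{elem} applies with this $h$.
Writing $t:=q-1+qc$, we obtain
\begin{align*}
\frac{\sqrt{M_e^fM_f^e}}{s}
&\geq c-1+\frac{2(q-1+c)}{t}
=\frac1q\left(t+\frac{2(q-1)^2}{t}-2q+3\right)\\
&\geq\frac{2\sqrt2\,(q-1)-2q+3}{q}=\frac{1+(q-1)\sigma}{q}.
\end{align*}
This is the upper bound. The statement about infinite fields is contained in
Proposition \ref{sharp}.
\end{proof}

We have not determined the correlation constant of all matroids, which now
lies between $4/3$ and $(3+2\sqrt2)/4$. By Proposition \ref{sharp}, in any
example exceeding $4/3$ neither of $\M_e^f$ and $\M_f^e$ contains the other.
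Nor do we know whether the constants that Theorem \ref{sy} supplies in
(\ref{stanley}) can be improved for every $n$, or in the presence of the
blocks $C_1,\ldots,C_k$.

\end{document}
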